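\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\spn}{span}

\title{The Pleated Hyperbolic Paraboloid Without Rulings:\\
       How Paper Folds Along Creases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Demaine, Demaine, Hart, Price, and
  Tachi that the crease pattern of the pleated hyperbolic paraboloid has no
  proper folding, with or without a central hole.  The hypotheses are
  unchanged: the paper is only piecewise $C^2$, and it may a priori have
  kinked creases and conical vertices.

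  The original proof rests on a structure theory for the rule segments of
  uncreased paper.  Ours uses no rule segments, and does not need to know that
  the faces stay planar.  One application of Green's theorem shows that the
  derivative of the folding is constant around the boundary of each interior
  face, and four such constants cannot fit together in a ring.
\end{abstract}

\section{Introduction}

Crease a square of paper along its diagonals and along a family of concentric
squares, and it springs into a saddle.  This model, the \emph{pleated
hyperbolic paraboloid}, goes back to Josef Albers's classes at the Bauhaus;
see \cite{DDHPT} for its history.  Anyone can fold it, yet ideal paper cannot.
Demaine, Demaine, Hart, Price, and Tachi \cite{DDHPT} proved that no
piecewise-$C^2$ isometric embedding has exactly these creases, even after the
central square is removed.

For rigid faces the obstruction is a few lines of linear algebra.  The
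difficulty is that faces may bend.  The proof in \cite{DDHPT} therefore begins
with the classical theory of flat surfaces, sorts the points of a face into
five types, and continues rule segments across the discontinuities of the
second derivative until they reach the boundary.  From this structure it
deduces that interior polygonal faces stay planar.  Later work quotes these
results \cite{DDHKT,HG}, and we know of no other proof.  But must we really
understand the inside of a face to see that the model does not exist?

\paragraph{Our results.}
We prove the same nonexistence theorem
\cite[Corollary~14 and Theorem~15]{DDHPT} by following the derivative of the
folding map, which we call the \emph{frame}, around the boundary of a face.
The frame is constant along each crease (Section~\ref{creases}); it does not
jump between one crease and the next (Section~\ref{corners}); and the four
frames of a ring are incompatible (Section~\ref{ring}).

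The first and last steps are known.  The first is essentially
\cite[Theorem~10]{DDHPT}, with Gauss's equation replacing an appeal to
rulings, and the last is the argument of \cite[Lemma~13]{DDHPT}, where it is
traced to \cite{DO}.  Closest in spirit is the work of Bartels, Bonito,
Hornung, and Neunteufel \cite[Section~3]{BBHN}, who use constancy of the fold
angle to rule out folding along a crease with a corner.  They assume that the
frame is continuous up to the corner, which is just what fails at the apex of
a cone.

Our contribution is the middle step, which needs no such assumption.  It is a
single integral estimate, and it takes the place of Sections~2 and~3 of
\cite{DDHPT} along with the theory of ruled surfaces that they import.
Integration does not notice jumps in the second derivative, so there are no
cases.  The proof is complete at the end of Section~\ref{ring}.
Section~\ref{extras} is a supplement: it recovers the planarity of faces, and
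shows that a convention about fold angles can be dropped.

\section{Calculus of Folded Paper}

We first recall the model of \cite{DDHPT} and isolate the properties that we
use.

\begin{definition}
  A \emph{crease pattern} is a finite graph, here with straight edges, drawn on
  a compact planar piece of paper~$P$.  Its \emph{faces} are taken to be
  closed, and a face is \emph{interior} if it avoids $\partial P$.
  A \emph{proper folding} is a length-preserving embedding $f\colon P\to\R^3$
  whose image is a finite complex of $C^2$ pieces, joined along $C^2$ arcs
  (\emph{semicreases}) and at points (\emph{semivertices}).  The arcs and
  points on which the image is not everywhere $C^1$ must make up exactly the
  image of the graph.  As in \cite[Section~5]{DDHPT}, fold angles are
  distinct from $0$ and $\pm180^\circ$.
\end{definition}

Let $V\subset P$ be the finite set of vertices of the graph and preimages of
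semivertices.  It cuts the edges of the graph into open segments, which we
call \emph{creases}.  The \emph{frame} is the $3\times2$ matrix
$Df=(f_x,f_y)$.  Its columns span the tangent plane, and on a crease it has
one value from each side.  In terms of the map $f$, the definition gives the
following.%
\footnote{Smoothness passes from the surface to the map because a
  distance-preserving bijection between $C^1$ Riemannian metrics is $C^2$
  \cite{Sab}; see \cite[Section~2.3]{MT}.  In a $C^2$ chart of a piece,
  $\sigma=f^{-1}$ satisfies $\sigma_{ij}=\sum_k\Gamma_{ij}^k\sigma_k$, so its
  first and second derivatives extend continuously to the semicreases.
  Inside a face the surface is $C^1$, so the frames on the two sides of a
  semicrease agree.  Thus, away from $V$, the frame of a face is continuous
  and piecewise $C^1$, hence locally Lipschitz.}
\begin{enumerate}
\item[(a)] Away from $V$ and finitely many $C^2$ arcs, $f$ is $C^2$ and
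  $f_x,f_y$ are orthonormal.  Moreover $f$ is $C^2$ up to each crease from
  either side.
\item[(b)] For each face $F$, the frame is locally Lipschitz on
  $F\setminus V$.
\item[(c)] Each crease has a point at which the tangent planes of its two
  sides differ.
\end{enumerate}
At points of $V$ we use only the continuity of~$f$.  The frame may have no
limit there, and the second derivatives may be unbounded.

We need two textbook facts about Lipschitz functions in the plane.  The first
is Green's theorem,
\[
  \oint_{\partial D}\psi\,dg=\iint_D d\psi\wedge dg,
\]
for a region $D$ bounded by finitely many segments and circular arcs; it
extends from smooth to Lipschitz $\psi$ and $g$ by mollification.  The second
is that the gradient of a locally Lipschitz function vanishes almost
everywhere on its zero set \cite[Lemma~7.7]{GT}.

The only differential geometry we need is Gauss's equation.  We include the
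proof to show that two derivatives suffice.

\begin{lemma}\label{gauss}
  Wherever $f$ is $C^2$, including on either side of a crease, the vectors
  $f_{xx},f_{xy},f_{yy}$ are normal to the tangent plane, and
  $f_{xx}\cdot f_{yy}=|f_{xy}|^2$.  Consequently every coordinate
  $u=a\cdot f$, for $a\in\R^3$, satisfies $u_{xx}u_{yy}=u_{xy}^2$, that is,
  $du_x\wedge du_y=0$.
\end{lemma}

\begin{proof}
  Differentiating $|f_x|^2=|f_y|^2=1$ shows that $f_{xy}$ is normal and that
  $f_{xx}\cdot f_x=f_{yy}\cdot f_y=0$.  Differentiating $f_x\cdot f_y=0$ then
  gives $f_{xx}\cdot f_y=f_{yy}\cdot f_x=0$.  So on any small disk $D$ where
  $f$ is $C^2$,
  \[
    0=\oint_{\partial D}f_y\cdot df_x
     =\iint_D\bigl(|f_{xy}|^2-f_{xx}\cdot f_{yy}\bigr)\,dx\,dy .
  \]
  Hence the integrand vanishes.  These identities extend to the creases by
  continuity.  Finally, if $N$ is the unit normal, then
  $u_{xx}u_{yy}-u_{xy}^2=(a\cdot N)^2\,(f_{xx}\cdot f_{yy}-|f_{xy}|^2)=0$.
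\end{proof}

\section{Frames Stay Constant Along Creases}\label{creases}

A straight crease can curve only in a direction normal to the paper, and the
two sides disagree about which direction that is.

\begin{lemma}\label{crease}
  On each side of a crease, the frame is constant along the crease.
\end{lemma}

\begin{proof}
  Put the crease on the $x$-axis, and let $U$ be the open subset of it where
  the two tangent planes differ.  The vector $f_{xx}$ is the same from both
  sides.  On $U$ it is normal to two different planes, so it is zero.  By
  Lemma~\ref{gauss}, $f_{xy}=0$ on both sides as well.  Thus both frames are
  locally constant on~$U$.

  By (c) there is a point $p\in U$.  The set of points of the crease where
  both frames have the same values as at $p$ is closed.  It lies in $U$, so it
  is also open.  Hence it is the whole crease.
\end{proof}

\section{How Frames Pass Corners}\label{corners}

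Next we compare the frames on consecutive creases of a face.  No local
argument can do this, because a corner of paper can be rolled into a cone
while both of its sides stay straight.  Informally, such a cone would have to
spread until it met the far side of the face, where the frame is constant.  It
could escape only through the points of $V$, and these occupy a set of
directions of measure zero.  The proof below makes this exact, using the
classical Legendre function $h$, which vanishes on a cone with apex at the
origin.

\begin{theorem}\label{corner}
  Let $F$ be an interior face that is a simple polygon.  Then the frame of $F$
  has the same value on all creases of $\partial F$.
\end{theorem}

\begin{proof}
  Take two consecutive creases of $\partial F$.  Put their common endpoint at
  the origin, with $f(0)=0$, and let $r,\theta$ be polar coordinates.  Let $u$
  be one of the three coordinates of $f$ on $F$, and let $g$ be $u_x$
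  or~$u_y$.  By Lemma~\ref{crease}, $g$ is constant on each crease.  We must
  show that the difference $J$ between its values on our two creases is zero.

  Define
  \[
    h=xu_x+yu_y-u,\qquad\text{so that}\qquad dh=x\,du_x+y\,du_y .
  \]
  This function is locally Lipschitz on $F\setminus V$ and has three
  properties.
  \begin{enumerate}
  \item[(i)] $h\to0$ at the origin, because $|\nabla u|\le1$ and $u(0)=0$.
  \item[(ii)] $dh\wedge dg=0$ almost everywhere, because $du_x\wedge du_y=0$.
  \item[(iii)] $g_r=0$ almost everywhere on $\{h=0\}$, because
    $rg_r=xg_x+yg_y$ equals $h_x$ or $h_y$.
  \end{enumerate}

  Let $\chi$ be any smooth function on the plane that equals $1$ near the
  origin and $0$ near the other points of~$V$.  Let
  $\varphi\colon\R\to[0,1]$ be smooth, compactly supported, and equal to $1$
  near~$0$.  For $\eps>0$, put $\psi=\chi\,\varphi(h/\eps)$.  By (i), $\psi$
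  too is $1$ near the origin and $0$ near the rest of~$V$.  Apply Green's
  theorem to $\psi\,dg$ on $F$ minus small disks about the points of $V$, on
  which $\psi$ and $\chi$ are constant.  The creases contribute nothing,
  because $g$ is constant on each.  The arc about the origin contributes
  $\pm J$, and the other arcs contribute nothing.  So by (ii),
  \[
    \pm J=\iint_F d\psi\wedge dg=\iint_F\varphi(h/\eps)\,d\chi\wedge dg .
  \]
  The form $d\chi\wedge dg=(\chi_rg_\theta-\chi_\theta g_r)\,dr\wedge d\theta$
  vanishes near $V$, so it is bounded by~(b).  Let $\eps\to0$.  Dominated
  convergence and (iii) give
  \begin{equation}\label{jump}
    \pm J=\iint_{\{h=0\}}\chi_r\,g_\theta\,dr\,d\theta .
  \end{equation}

  Only the radial derivative of $\chi$ remains, and we can make its integral
  small.  Fix $\rho>0$ so that all other points of $V$ have $r>2\rho$, and let
  $M$ bound $|g_\theta|$ on $F\cap\{\rho\le r\le2\rho\}$.  Take
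  \[
    \chi=1-\eta(r)\,k(\theta),
  \]
  where $\eta$ is smooth and nondecreasing, with $\eta=0$ for $r\le\rho$ and
  $\eta=1$ for $r\ge2\rho$, and $k\ge0$ is a smooth function on the circle
  equal to $1$ near the directions of the other points of~$V$.  Then
  \eqref{jump} gives $|J|\le M\int k\,d\theta$.  There are only finitely many
  such directions, so $\int k\,d\theta$ can be as small as we like.  Hence
  $J=0$.
\end{proof}

\section{The Pleated Hyperbolic Paraboloid Does Not Fold}\label{ring}

The \emph{standard pattern} consists of $n$ concentric squares with parallel
sides, the largest being the boundary of the paper, together with their two
diagonals.  Its faces form $n$ \emph{rings}: four triangles at the center, and
four trapezoids in every other ring.  Cutting out the central square leaves
the \emph{holey pattern}, with $n-1$ rings.

\begin{theorem}[\cite{DDHPT}]\label{main}
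  Neither the standard pattern with at least two rings nor the holey pattern
  with at least three rings has a proper folding.
\end{theorem}

\begin{proof}
  In both cases some ring consists of four interior faces $F_1,\dots,F_4$,
  indexed cyclically modulo~$4$.  Suppose there is a proper folding, and let
  $A_i$ be the frame on $\partial F_i$ given by Theorem~\ref{corner}.  Let
  $d_i$ be the outward unit vector along the diagonal edge between $F_i$ and
  $F_{i+1}$.  The derivative of $f$ along this edge is the same from both
  sides, so we have unit vectors
  \[
    v_i=A_id_i=A_{i+1}d_i .
  \]
  The isometry $A_i$ sends the orthonormal pair $d_{i-1},d_i$ to
  $v_{i-1},v_i$.  Hence $\spn(v_1,v_3)$ and $\spn(v_2,v_4)$ are orthogonal
  subspaces of $\R^3$, and one of them is a line.  So $v_{i-1}=\pm v_{i+1}$
  for some~$i$.  But then the tangent planes $\spn(v_{i-1},v_i)$ of $F_i$ and
  $\spn(v_i,v_{i+1})$ of $F_{i+1}$ coincide all along their common creases,
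  contradicting~(c).
\end{proof}

\section{Planar Faces and Cusped Folds}\label{extras}

Although we did not need it, the planarity of interior faces
\cite[Corollary~12]{DDHPT} now follows for simple polygons by a standard
supporting-plane argument.  This is also the only fact about bending that
\cite[Theorem~18]{DDHPT} uses to rule out pleats based on other convex
polygons.

\begin{corollary}\label{planar}
  A proper folding acts as a rigid motion on every interior face $F$ that is a
  simple polygon.
\end{corollary}

\begin{proof}
  By Theorem~\ref{corner}, $f$ agrees with an affine map on $\partial F$, so
  $f(\partial F)$ lies in a plane~$\Pi$.  Suppose $f(F)\not\subset\Pi$.  Then
  for every unit vector $a$ near a suitable normal of $\Pi$, the maximum of
  $a\cdot f$ on $F$ is attained in the interior.  The folded face is a $C^1$
  surface there, so $a$ is one of its normals.  But $N=f_x\times f_y$ is
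  locally Lipschitz on $F\setminus V$, and its Jacobian
  $|f_{xx}\cdot f_{yy}-|f_{xy}|^2|$ vanishes almost everywhere.  By the area
  formula the normals cover zero area of the sphere, a contradiction.

  So $f(F)\subset\Pi$.  The second derivatives of $f$ are now both tangent and
  normal, hence zero, and by (b) the frame is constant on $F\setminus V$.
\end{proof}

In \cite{DDHPT}, fold angles of $\pm180^\circ$ are set aside on the grounds
that $f$ is an embedding.  Strictly speaking, two curved sheets can meet in a
cusp without overlapping.  We close by checking that such folds do not rescue
the model.  The tool is the classical partial Legendre transform.

\begin{proposition}
  Theorem~\ref{main} remains true for embeddings in which fold angles of
  $\pm180^\circ$ are allowed.
\end{proposition}

\begin{proof}
  We first prove Lemma~\ref{crease} for a crease, on the $x$-axis, that
  violates~(c).  The two values of $f_y$ then agree up to a sign.  The sign is
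  constant by continuity, and negative because the paper is creased.  So the
  maps $f(x,y)$ and $f(x,-y)$, for $y\ge0$, have the same values and first
  derivatives on the crease.

  Suppose $f_{xx}(p)\ne0$ at a point $p$ of the crease.  Choose $a$ with
  $a\cdot f_{xx}(p)\ne0$, and let $u$ be the inner product of $a$ with either
  map.  Near $p$, solve $u_x(X(t,y),y)=t$ for a $C^1$ function $X$, and put
  $w(t,y)=u(X,y)-tX$.  Then
  \[
    w_t=-X,\qquad w_y=u_y(X,y),\qquad w_{yy}=u_{yy}-u_{xy}^2/u_{xx}=0 .
  \]
  So $w$ is affine in $y$, and is determined by $u$ and $\nabla u$ on the
  crease.  The same then holds for $X=-w_t$ and $u(X,y)=w+tX$.  Three
  independent choices of $a$ give $f(x,y)=f(x,-y)$ near $p$, contradicting
  injectivity.  Hence $f_{xx}=0$ along the crease, so $f_{xy}=0$ on both sides
  and both frames are constant.

  Theorem~\ref{corner} and Corollary~\ref{planar} follow as before.  The proof
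  of Theorem~\ref{main} then yields two adjacent faces that are moved rigidly
  into one plane.  Either their common edge is not folded, or they overlap.
\end{proof}

\end{document}
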